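\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\DeclareMathOperator{\cli}{Cliff}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{Prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Trace of differentials and Clifford index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H51, 14H45, 14C20}
\keywords{algebraic curve, Clifford index, pencil, Petri map, trace,
normal generation.}

\begin{abstract}
Let $C$ be a curve of Clifford index $c$ and genus $g\ge 2c+5$, not
hyperelliptic or bielliptic. Choi, Kim and Kim proved that a divisor
$M$ computing the Clifford index with $\frac{3c}{2}+3<\deg M\le g-1$
can exist only for $g=2c+5$, and that it is then a sum of two pencils
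of degree $c+2$. We give a shorter proof, which does not use the
birationality theorem of Keem, Kim and Martens. We take the trace of
the image of a Petri map and find that two linear systems attached to
$M$ come from a curve of genus at most one. This yields at once the
theorem, its two exceptions, and the supplement that $M$ is
half-canonical unless $C$ covers an elliptic curve with degree
$\frac{c+2}{2}$.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}

Throughout, $C$ is a smooth irreducible projective curve of genus
$g\ge 4$, and the ground field is algebraically closed of
characteristic zero. For a divisor $D$ on $C$ put
$$\cli(D)=\deg D-2h^0(D)+2,$$
so that $\cli(K-D)=\cli(D)$ for a canonical divisor $K$. One says that
$D$ {\it contributes} if $h^0(D)\ge 2$ and $h^1(D)\ge 2$. The Clifford
index $c$ of $C$ is the least value of $\cli(D)$ on contributing
divisors, and those which attain it are said to {\it compute} $c$.

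The degree of such a divisor is restricted by the following result.

\begin{thm}[Coppens--Martens, \cite{CM}]\label{cm}
Assume that $C$ is not hyperelliptic or bielliptic, and let $M$ be a
divisor of degree at most $g-1$ computing $c$. Then:

\noindent $(a)$ $\deg M\le 2c+4$;

\noindent $(b)$ $\deg M\le \frac{3c}{2}+3$ if $g>2c+5$, and also if
$g=2c+5$ and $c$ is odd.
\end{thm}

The curves on which $\deg M$ is as large as possible are studied in
\cite{ELMS} for odd $c$ and in \cite{KM} for even $c$. Choi, Kim and
Kim strengthened $(b)$ by describing the boundary case. The purpose of
this paper is to give a simpler proof of their theorem.

\begin{thm}[\cite{CKK}, Theorem 1.3 and Proposition 2.5]\label{main}
Assume that $g\ge 2c+5$ and that $C$ is not hyperelliptic or
bielliptic. Let $M$ be a divisor computing $c$ with
$\frac{3c}{2}+3<\deg M\le g-1$. Then
\begin{enumerate}
\item[(1)] $g=2c+5$ and $M\sim F+F'$, where $|F|$ and $|F'|$ are base
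point free pencils of degree $c+2$;
\item[(2)] for every such decomposition, $M+F$ computes $c$ and
$h^1(M+F)=2$;
\item[(3)] $2M\sim K$, or $C$ has a morphism of degree $\frac{c+2}{2}$
onto an elliptic curve.
\end{enumerate}
\end{thm}

The proof in \cite{CKK} finds $F$ from a quadric of rank at most four,
and shows by the base point free pencil trick that $A=M-F$ and
$B=K-M-F$ compute $c$. We keep these two steps and include their
proofs. The main difficulty is to show that $|A|$ and $|B|$ are
pencils. For this, \cite{CKK} examines common divisors of degree one
and two, and appeals to the theorem of Keem, Kim and Martens
\cite{KKM} that, on a curve as above, a system of dimension at least
three computing $c$ is birationally very ample. Part (3) then takes a
separate induction on spans in canonical space and a second
application of (1).

We replace all of this by one observation. For disjoint $a\in|A|$ and
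$b\in|B|$, the differentials vanishing on $a$ and those vanishing on
$b$ together span a space which {\it does not depend on $a$ and $b$},
namely the image of the Petri map of $F$. By taking traces, we deduce
that $|A|$ and $|B|$ are pulled back from nonspecial systems on a
single curve $Y$. A comparison of degrees then shows that $Y$ is
rational or elliptic, and gives (1), (2) and (3) together. The
hyperelliptic and bielliptic curves appear only at the end, as the case
$\deg(C\to Y)=2$. We have not seen this argument elsewhere. Its tools
are the Riemann--Roch theorem, the pencil trick and the trace map; no
result of \cite{CKK}, \cite{CM} or \cite{KKM} is assumed.

Theorem \ref{main} was proved with a view to normal generation. Green
and Lazarsfeld \cite{GL} showed that a very ample divisor $L$ with
$\cli(L)<c$ is normally generated, that is, all the maps
$\Sym^kH^0(L)\to H^0(kL)$ are onto. For completeness we also derive the
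following consequence, due to Choi, Kim and Kim
(see \cite{CKK}, Corollary 3.3).

\begin{cor}\label{ng}
In the situation of Theorem \ref{main}, the divisor $L=M+F$ satisfies
$\cli(L)=c$ and $h^1(L)=2$, and is not normally generated.
\end{cor}

\noindent{\bf Notations}

A {\it pencil} is a complete linear system of dimension one. A divisor
with $h^0\ge 2$ and degree at most $g-1$ contributes, by Riemann--Roch,
and so has degree at least $c+2$. A divisor computing $c$ has no base
point, since removing one would lower its Clifford index.

If $|F|$ is a base point free pencil and $D$ is any divisor, we write
$$\mu_D:H^0(F)\otimes H^0(D)\to H^0(D+F)$$
for the multiplication map. By the base point free pencil trick
(\cite{ACGH}, p.~126), its kernel is isomorphic to $H^0(D-F)$. The
{\it Petri map} of $F$ is $\mu_{K-F}$.

Let $a,b$ be effective divisors on a smooth projective curve $X$, and
$(a,b)$ their greatest common divisor. We denote by
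$V_X(a)\subset H^0(K_X)$ the space of regular differentials vanishing
on $a$. It has dimension $h^1(a)$. Since
$V_X(a)\cap V_X(b)=V_X(a+b-(a,b))$, we have
\begin{equation}\label{sum}
\dim\bigl(V_X(a)+V_X(b)\bigr)=h^1(a)+h^1(b)-h^1\bigl(a+b-(a,b)\bigr).
\end{equation}

\section{Decomposable divisors computing the Clifford index}

This section contains the proof of Theorem \ref{main}. We first study a
divisor $M$ computing $c$ which is a sum of two moving divisors. At the
end we check that the numerical hypotheses of the theorem force such a
decomposition.

In the next lemma, the facts that $A$ and $B$ compute $c$ and that
$\deg F=c+2$ are contained in \cite{CKK}, Lemma 2.2, and the count
\eqref{sum} is familiar from the proof of Clifford's theorem
(\cite{H}, IV.5.4). The additional point is the equality in (2).

\begin{lem}\label{petri}
Let $M$ compute $c$ with $\deg M\le g-1$, and let $|F|$ be a base point
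free pencil with $h^0(M-F)\ge 2$. Put
$$A=M-F,\qquad B=K-M-F,\qquad
P=\operatorname{Im}\mu_{K-F}\subset H^0(K).$$
\begin{enumerate}
\item[(1)] $A$ and $B$ compute $c$, and $\mu_M$ and $\mu_{K-M}$ are
onto.
\item[(2)] $\deg F=c+2$. For all $a\in|A|$ and $b\in|B|$ we have
$V_C(a)+V_C(b)\subset P$, with equality if $(a,b)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the pencil trick, the cokernel of $\mu_D$ has dimension
$$h^0(D+F)-2h^0(D)+h^0(D-F)=\cli(D)-\frac{\cli(D+F)+\cli(D-F)}{2}.$$
For both $D=M$ and $D=K-M$ this is
$$c-\tfrac12\bigl(\cli(A)+\cli(B)\bigr)\ge 0.$$
As $A$ contributes, we get $\cli(B)\le c\le\cli(A)$. Together with
$\deg B\ge\deg A$, this gives $h^0(B)\ge h^0(A)\ge 2$. Also
$h^1(B)=h^0(M+F)\ge 2$, so $B$ contributes. Hence
$\cli(A)=\cli(B)=c$, and both cokernels vanish.

(2) Let $s\in H^0(B)$ be a section with divisor $b$. Since
$K-B=M+F$ and $\mu_M$ is onto,
$$V_C(b)=s\cdot H^0(M)\cdot H^0(F)\subset H^0(K-F)\cdot H^0(F)=P.$$
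In the same way $V_C(a)\subset P$, since $\mu_{K-M}$ is onto.

Now we count dimensions. Put $f=\deg F$. The pencil trick and
Riemann--Roch give
$$\dim P=2h^1(F)-h^1(2F)=g+3-h^0(2F).$$
A divisor $D$ computing $c$ has $h^1(D)=g-\frac12(\deg D+c)$, and
$A+B=K-2F$. So if $(a,b)=0$, then \eqref{sum} gives
$$\dim\bigl(V_C(a)+V_C(b)\bigr)=g+1+f-c-h^0(2F)=\dim P+(f-c-2).$$
Such pairs exist because $|A|$ and $|B|$ are base point free. Finally
$f\ge c+2$, because $F$ contributes. The inclusion
$V_C(a)+V_C(b)\subset P$ therefore forces $f=c+2$, and it is an
equality.
\end{proof}

The following lemma is the main step. It does not involve the Clifford
index.

\begin{lem}\label{trace}
Let $|A|$ and $|B|$ be base point free systems of positive dimension on
$C$. Suppose that a subspace $P\subset H^0(K)$ contains
$V_C(a)+V_C(b)$ for all $a\in|A|$ and $b\in|B|$, with equality if
$(a,b)=0$. Then there are a finite morphism $\psi:C\to Y$ onto a smooth
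curve and divisors $A_0,B_0$ on $Y$ such that
$$|A|=\psi^*|A_0|,\qquad |B|=\psi^*|B_0|,\qquad h^1(A_0)=h^1(B_0)=0.$$
\end{lem}

\begin{proof}
The two systems map $C$ to a product of two projective spaces. Let $Y$
be the normalization of the image, $\psi:C\to Y$ the induced morphism,
and $A_0,B_0$ the pull-backs to $Y$ of hyperplanes of the two factors.
The systems $|A_0|$ and $|B_0|$ are base point free. Since $|A|$ and
$|B|$ are complete, $|A|=\psi^*|A_0|$ and $|B|=\psi^*|B_0|$.

The trace of differentials $\Tr:\psi_*\omega_C\to\omega_Y$ is
$\mathcal O_Y$-linear, and $\Tr\circ\psi^*$ is multiplication by
$\deg\psi$. Hence it maps $V_C(\psi^*E)$ onto $V_Y(E)$ for every
effective divisor $E$ on $Y$. Putting $T=\Tr(P)$, we obtain
\begin{equation}\label{down}
V_Y(a)+V_Y(b)\subset T\qquad\text{for all } a\in|A_0|,\ b\in|B_0|,
\end{equation}
with equality if $(a,b)=0$. By \eqref{sum} for a disjoint pair,
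$$\dim T=h^1(A_0)+h^1(B_0)-h^1(A_0+B_0).$$

Let $y$ be a general point of $Y$. A common base point $x$ of
$|A_0-y|$ and $|B_0-y|$ would give a subscheme $x+y$ contracted by the
map from $Y$ to the product. This is impossible, as that map is
birational onto its image. Thus the two systems have disjoint members.
Adding $y$ to them, we get $a\in|A_0|$ and $b\in|B_0|$ with $(a,b)=y$.

Since $|A_0+B_0|$ is base point free,
$h^1(A_0+B_0-y)=h^1(A_0+B_0)$. By \eqref{sum}, the inclusion
\eqref{down} is therefore an equality for this pair too. Both $a$ and
$b$ contain $y$, so every differential in $T$ vanishes at $y$. As $y$
is general, $T=0$. Now \eqref{down} gives $h^1(A_0)=h^1(B_0)=0$.
\end{proof}

It remains to compare degrees on $Y$ and on $C$.

\begin{Prop}\label{structure}
Let $M,F,A,B$ be as in Lemma \ref{petri}, and assume that $C$ is not
hyperelliptic or bielliptic. Then $|F|$, $|A|$ and $|B|$ are base point
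free pencils of degree $c+2$, and $g=2c+5$. Moreover $2M\sim K$, or $C$
has a morphism of degree $\frac{c+2}{2}$ onto an elliptic curve.
\end{Prop}

\begin{proof}
By Lemma \ref{petri} we may apply Lemma \ref{trace}. Let
$m=\deg\psi$, and let $q$ be the genus of $Y$. We have $m\ge 2$,
because $A$ is special and $A_0$ is not. Let $n\ge 1$ be the dimension
of either $|A|$ or $|B|$. The corresponding system on $Y$ is
nonspecial, so it has degree $q+n$. Hence $c=m(q+n)-2n$, that is,
\begin{equation}\label{degree}
c+2=m(q+1)+(m-2)(n-1).
\end{equation}

Since $c+2=\deg F\le g-1$, every divisor on $C$ with $h^0\ge2$ has
degree at least $c+2$. Thus $me\ge c+2$ whenever $Y$ carries a divisor
of degree $e$ with $h^0\ge 2$. We may always take $e=q+1$, and then
\eqref{degree} gives $(m-2)(n-1)=0$. If $q\ge 2$ we could take $e=q$,
by subtracting $q-2$ points from $K_Y$, and this contradicts
\eqref{degree}. So $q\le 1$.

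The assumption on $C$ now excludes $m=2$, and hence $n=1$. Therefore
$|A|$ and $|B|$ are pencils of degree $c+2$, and $K=2F+A+B$ gives
$2g-2=4(c+2)$. If $q=0$, then $A_0$ and $B_0$ have degree one on
$\mathbb P^1$, so $A\sim B$, which means $2M\sim K$. If $q=1$, then
\eqref{degree} reads $m=\frac{c+2}{2}$.
\end{proof}

To find $F$ we use the count of quadrics from the proof of Theorem 1.3
in \cite{CKK}; compare also \cite{ELMS}.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Put $r=h^0(M)-1$, so that $\deg M=c+2r$. The hypothesis on the degree
says that $4r>c+6$; in particular $r\ge 2$. If $h^1(2M)\ge 2$, then
$\cli(2M)\ge c$, so $h^0(2M)\le \frac c2+2r+1<4r-2$. If
$h^1(2M)\le 1$, then Riemann--Roch and $g\ge 2c+5$ give
$h^0(2M)\le 2c+4r-g+2<4r-2$.

The tensors of rank at most four form a closed cone of dimension $4r-2$
in $\Sym^2H^0(M)$. (For $r\ge 3$, choose a four-dimensional subspace
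and a tensor in its symmetric square, which gives $4(r-3)+10$
parameters. For $r=2$ the cone is the whole space.) Hence a nonzero
tensor of rank at most four maps to zero in $H^0(2M)$. Its rank is
three or four, since a product of nonzero sections is nonzero. So we
have a relation
$$x_1x_4=x_2x_3,\qquad x_i\in H^0(M),$$
in which $x_1,x_2,x_4$ are linearly independent.

The polar divisor $E$ of the nonconstant function $x_1/x_2=x_3/x_4$ has
$h^0(E)\ge 2$, and both $x_2$ and $x_4$ vanish on it. Let $F\le E$ be a
minimal effective divisor with $h^0(F)\ge 2$. Then $|F|$ is a base
point free pencil and $h^0(M-F)\ge 2$. Proposition \ref{structure}
gives (1), with $F'=A$, and (3). For any decomposition as in (1), Lemma
\ref{petri} and Proposition \ref{structure} show that $|K-M-F|$ is a
pencil computing $c$. This is (2). \qed

\section{Failure of normal generation for $M+F$}

The following criterion is Theorem 1.2 of \cite{CKK}. As in that paper,
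the proof restricts to a member of the pencil. We work with sections
instead of projections, so no ampleness hypothesis is needed.

\begin{lem}\label{criterion}
Let $M$ be a divisor, $|F|$ a base point free pencil and $L=M+F$.
Suppose that $h^1(2M+F)=0$, that $h^1(2M-F)>h^1(2M)$, and that $\mu_M$
is onto. Then $\Sym^2H^0(L)\to H^0(2L)$ is not onto.
\end{lem}

\begin{proof}
Let $u,v$ be a basis of $H^0(F)$, and let $\Gamma$ be the divisor of
$u$. Every section of $L$ has the form $ux+vx'$ with
$x,x'\in H^0(M)$. Hence the image of $\Sym^2H^0(L)$, restricted to
$\Gamma$, lies in $v^2\cdot H^0(2M)|_\Gamma$. This space has dimension
$$\deg\Gamma-h^1(2M-F)+h^1(2M)<\deg\Gamma.$$
But $H^0(2L)|_\Gamma$ has dimension $\deg\Gamma$, since
$h^1(2L-\Gamma)=h^1(2M+F)=0$.
\end{proof}

\noindent{\bf Proof of Corollary \ref{ng}.}
Theorem \ref{main}(2) gives $\cli(L)=c$ and $h^1(L)=2$. Since
$\deg M=g-1$, we have $h^1(2M+F)=0$ and $h^1(2M)\le 1$. Theorem
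\ref{main}(2), with $F$ and $F'$ exchanged, gives
$h^1(2M-F)=h^1(M+F')=2$. Finally $\mu_M$ is onto by Lemma
\ref{petri}. So Lemma \ref{criterion} applies. \qed

\section{Examples and remarks}

We close with two known examples, one for each factor in the equation
$(m-2)(n-1)=0$.

\begin{ex}
Let $C$ be a smooth curve of type $(4,4)$ on a smooth quadric surface,
and $M$ a plane section. Then $g=9$ and $c=2$ (\cite{CKK}, Example
4.4). One ruling cuts out $|F|$ and the other cuts out $|A|=|B|$. Here
$Y=\mathbb P^1$, $m=4$ and $n=1$. Examples with larger $c$, on $K3$
surfaces, are given in \cite{CKK}, Theorem 1.4.
\end{ex}

\begin{ex}
Let $\psi:C\to Y$ be a double covering of a curve of genus $q\le 1$,
with $g\ge 10$. Then $c=2q$. The pull-back $M$ of a divisor of degree
$e$, where $4\le e\le\frac{g-1}{2}$, has $h^0(M)\ge e+1-q$ and so
computes $c$. Its degree exceeds $\frac{3c}{2}+3$, although $g>2c+5$.
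Thus the case $m=2$ has to be excluded from Theorem \ref{main}.
\end{ex}

\begin{rmk}
A divisor computing $c$ has degree congruent to $c$ modulo $2$, so the
equality $\deg M=2c+4$ in Theorem \ref{main} forces $c$ to be even.
Section 2 therefore also proves Theorem \ref{cm}$(b)$.
\end{rmk}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and
J. Harris, {\it Geometry of Algebraic Curves, Vol. I}, Springer, 1985.

\bibitem[CKK]{CKK} Y. Choi, S. Kim and Y. R. Kim, {\it Normal
generation and Clifford index}, arXiv:math/0601402 (2006).

\bibitem[CM]{CM} M. Coppens and G. Martens, {\it Secant spaces and
Clifford's theorem}, Compositio Math. {\bf 78} (1991), 193--212.

\bibitem[ELMS]{ELMS} D. Eisenbud, H. Lange, G. Martens and
F.-O. Schreyer, {\it The Clifford dimension of a projective curve},
Compositio Math. {\bf 72} (1989), 173--204.

\bibitem[GL]{GL} M. Green and R. Lazarsfeld, {\it On the projective
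normality of complete linear series on an algebraic curve}, Invent.
Math. {\bf 83} (1986), 73--90.

\bibitem[H]{H} R. Hartshorne, {\it Algebraic Geometry}, Springer, 1977.

\bibitem[KM]{KM} T. Kato and G. Martens, {\it Curves with maximally
computed Clifford index}, Osaka J. Math. {\bf 56} (2019), 277--288.

\bibitem[KKM]{KKM} C. Keem, S. Kim and G. Martens, {\it On a result of
Farkas}, J. Reine Angew. Math. {\bf 405} (1990), 112--116.

\end{thebibliography}

\end{document}
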